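# Collective Identification of Natural Indirect Effects with High-dimensional Mediators of Unknown Causal Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** When mediators may affect one another and share hidden causes, the natural indirect effect through a given mediator is generally not identified. Interventional indirect effects are identified, but they can be non-zero when no individual experiences mediation. In this article, we show that the natural effects of many mediators can be identified *collectively* even when none is identified individually, and we characterize when this happens. For weakly dependent mediators, continuous or discrete, a positivity condition makes three statements equivalent: almost all natural effects are asymptotically identified; they agree with interventional effects; and an individual's sensitivities to the $p$ mediators can be approximately encoded in $o(p)$ bits. For such mediators that are binary, and every outcome model, we determine the identification error up to a constant factor and show that interventional effects attain it. For arbitrarily dependent mediators, the same encoding condition decides whether all ambiguity passes through $o(p)$ of them. Under a logistic outcome model with small coefficients, collective identification is equivalent to a vanishing average absolute covariance between mediators. If their covariance matrices have bounded eigenvalues, the number of exceptional mediators is bounded independently of $p$.

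**Key words:** Cross-world counterfactuals; Interventional effects; Multiple mediation analysis; Partial identification; Path-specific effects; Recanting witness.

## 1. Introduction

A mediation analysis with many mediators asks which of them transmit the effect of a treatment $A$ to an outcome $Y$, and how much each transmits. Natural effects (Robins and Greenland, 1992; Pearl, 2001) express this question at the level of the individual. When the causal structure among the mediators is unknown, the relevant effect for $M_s$ combines all paths from $A$ whose last edge is $M_s\to Y$. Xia and Chan (2022) call this an *exit* effect.

Suppose, for example, that $A\to M_1\to M_2\to Y$ and $M_1\to Y$. The exit effect of $M_2$ requires $M_1$ to act on $M_2$ as if treated, and on $Y$ as if untreated. Thus $M_1$ is a *recanting witness*, and the effect is not identified (Avin, Shpitser, and Pearl, 2005). With $p$ mediators, each effect has up to $p-1$ such witnesses.

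Existing approaches restore identification through monotonicity, absence of interactions, or restrictions on effect heterogeneity (Tchetgen Tchetgen and VanderWeele, 2014; Xia and Chan, 2022). Others introduce sensitivity parameters (Daniel et al., 2015), or bound one effect at a time (Miles et al., 2017). Levis and Bonvini (2026) obtain sharp bounds on a path-specific effect by optimal transport.

Interventional effects (Vansteelandt and Daniel, 2017) avoid the difficulty by replacing an individual's counterfactual mediators with random draws. Loh et al. (2022) developed them for high-dimensional mediators and non-linear outcomes, and interpreted each as the combined effect along the paths that exit through one mediator. However, Miles (2023) showed that an interventional effect can be non-zero when there is no mediation in any individual. Yu, Ge, and Elwert (2024) express the discrepancy as a covariance. It is therefore unclear what a high-dimensional mediation analysis reveals about mechanism.

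In this article, we study the joint identified set of all $p$ natural effects. A single causal model must generate all of them, and it may be unable to distort many at once. The joint set can therefore be far smaller than the sharp bounds on its coordinates suggest. We give necessary and sufficient conditions for it to collapse. To our knowledge, these are the first results that recover natural effects from the number of mediators, with no restriction on how the mediators are related across treatment worlds.

Several ideas come from elsewhere. Covariance inequalities limit how many variables can be strongly associated with one other variable; see Tosh et al. (2021), and Zheng et al. (2022) for confounding with many outcomes. Our complexity measure is a distributional relative of the gradient complexities of Chatterjee and Dembo (2016), Eldan (2018), and Austin (2019). Other tools are credited where they are used.

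Section 2 defines the effects and states the assumptions. Section 3 presents the results. Section 4 works through an example with 1220 mediators, Section 5 relates our results to the estimand of Loh et al. (2022), and Section 6 concludes. Proofs of the theorems are in the Appendix.

## 2. Definition and identification of indirect effects

Let $A$ be binary. Write $M_a=(M_{1a},\ldots,M_{pa})$ for the vector of mediators under $A=a$, and $P_a$ for its law. Let $M_{-s,a}$ omit coordinate $s$, and let $M_{T,a}$ retain the coordinates in a set $T$. The indices carry no causal meaning.

After rescaling, the range $\mathcal M_s$ of mediator $s$ is either $[0,1]$ or a grid $\{0,1/J_s,\ldots,1\}$. Continuous, ordinal, and binary mediators may therefore be mixed. Let $Y_{am}$ be the potential outcome, and put $h(m)=E(Y_{0m})$. We write $h(x,m_{-s})$ when coordinate $s$ is set to $x$. Baseline covariates are deferred to Section 3.4.

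### 2.1 Natural and interventional effects through each mediator

The natural indirect effect through mediator $s$ is
$$\theta_s=E\big(Y_{0,M_{s1},M_{-s,0}}-Y_{0,M_0}\big).$$
It is zero whenever no individual experiences an effect along these paths.

Let $\tilde M_{sa}$ be an independent draw from the marginal law of $M_{sa}$. The corresponding interventional effect is
$$\psi_s=E\,h(\tilde M_{s1},M_{-s,0})-E\,h(\tilde M_{s0},M_{-s,0}).$$
The other mediators keep their joint law under control.

### 2.2 Assumptions for identification

We assume consistency, and that
$$Y_{am}=f(a,m,\epsilon_Y),\qquad A,\ \epsilon_Y,\ (M_0,M_1)\ \text{are mutually independent}.\tag{1}$$
This is the usual structural assumption for identifying the natural effect through all mediators jointly. It is stronger than what $\psi$ alone requires, but it says nothing about relations among the mediators. We also assume that $h$ is identified on $\prod_s\mathcal M_s$, through positivity and continuity or through an outcome model. Then $P_0$, $P_1$, and $\psi$ are identified.

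Under (1),
$$\theta_s=E\,h(M_{s1},M_{-s,0})-E\,h(M_0).$$
This depends on the joint law $\pi$ of $(M_0,M_1)$, which is a coupling of $P_0$ and $P_1$.

Every coupling is compatible with the data. To see this, take a hidden baseline variable $U=(U_0,U_1)\sim\pi$, set the observed mediator vector equal to $U_A$, and keep the outcome equation. The sharp identified set is therefore
$$\Theta=\{\theta(\pi):\pi\text{ couples }P_0\text{ and }P_1\}\subset\mathbb R^p.$$
Define
$$\mathrm{Rad}=\inf_{\zeta\in\mathbb R^p}\sup_{\theta\in\Theta}\|\theta-\zeta\|_1,\qquad \mathrm{Err}=\sup_{\theta\in\Theta}\|\theta-\psi\|_1.$$
The radius $\mathrm{Rad}$ is the smallest worst-case total error that any method can achieve with unlimited data. The quantity $\mathrm{Err}\ge\mathrm{Rad}$ is the worst-case error from reading interventional effects as natural effects.

## 3. Collective identification of natural indirect effects

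### 3.1 Weakly dependent mediators with an unrestricted outcome model

Suppose that $h$ is $b$-Lipschitz in each coordinate, so that $|\theta_s|\le b$. Along a sequence of problems with $p\to\infty$, we call the natural effects *collectively identified* if $\mathrm{Rad}=o(pb)$. Equivalently, in every compatible model, all but a vanishing fraction of the effects lie within $o(b)$ of values determined by the data. Mediators on which $h$ does not depend may be dropped first.

We use two conditions, both on the observed distribution.

**(W) Weak dependence.** There is $K\ge1$ such that, for $a=0,1$ and all functions $f_s$ with Lipschitz constants $t_s$,
$$\log E\exp\Big[\sum_s\{f_s(M_{sa})-Ef_s(M_{sa})\}\Big]\le \frac{K^2}{2}\sum_s t_s^2.$$

**(P) Positivity.** There is $\delta>0$ such that the conditional law of each $M_{s1}$ given $M_{-s,1}$ is at least $\delta$ times the uniform law on $\mathcal M_s$.

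Condition (W) holds with $K$ independent of $p$ if, for example, the mediators have a dependency graph of bounded degree in each arm (Janson, 2004). We remove it in Section 3.2. Condition (P) involves one coordinate at a time, and permits $P_0$ and $P_1$ to be nearly singular.

An individual's *response profile* $V=(V_1,\ldots,V_p)$ consists of the random functions
$$V_s(x)=\{h(x,M_{-s,0})-h(0,M_{-s,0})\}/b.$$
Each $V_s$ belongs to the compact set $\mathcal L_s$ of 1-Lipschitz functions on $\mathcal M_s$ that vanish at zero.

A *sketch* $\hat V$ is any random element of $\prod_s\mathcal L_s$ jointly distributed with $V$. With $I$ denoting mutual information, define its distortion and the *complexity* of the profile by
$$\Delta(\hat V)=\frac1p\sum_sE\|V_s-\hat V_s\|_\infty,\qquad \mathcal C=\inf_{\hat V}\Big[\Delta(\hat V)+\{I(V;\hat V)/p\}^{1/2}\Big].$$
The complexity lies in $[0,1]$ and depends only on $h$ and $P_0$. It tends to zero exactly when the profile can be described with vanishing distortion using $o(p)$ bits of information.

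**Theorem 1.** *Under (W) and (P),*
$$\delta\Big(\frac{\mathcal C}{12}\Big)^4\le\frac{\mathrm{Rad}}{pb}\le\frac{\mathrm{Err}}{pb}\le4K\mathcal C.$$
*The first inequality uses only (P), and the last uses only (W). For fixed $K$ and $\delta$, the following are therefore equivalent:*

1. *the natural effects are collectively identified;*
2. *$\|\theta-\psi\|_1=o(pb)$, uniformly over all compatible causal models;*
3. *$\mathcal C\to0$.*

Under these conditions, whenever any method recovers the natural effects, the interventional effects do so.

The next result gives the order of the error at every $p$. Suppose that $h$ extends to a twice continuously differentiable function on $[0,1]^p$, and put
$$G=\nabla h(M_0),\qquad \kappa_s=\sup|\partial_s^2h|,\qquad\kappa=\sum_s\kappa_s.$$
For a bounded random vector $X$, define
$$B(X)=\sup E(\varepsilon^\top X),$$
where the supremum is over all couplings of $X$ with a vector $\varepsilon$ uniform on $\{-1,1\}^p$. Liu and Zadik (2026) characterize this functional, for finitely supported laws, by a rate–distortion integral.

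**Theorem 2.** *There is a universal constant $C$ such that, under (W) and (P),*
$$\frac\delta4B(G)-\frac\kappa2\le\mathrm{Rad}\le\mathrm{Err}\le CK\,B(G)+\frac{3\kappa}2.$$

If all mediators are binary, every $h$ has a multilinear extension, for which $\kappa=0$. For continuous mediators, $\kappa=0$ when $h$ is a sum of main effects and product interactions of any order. In these cases,
$$\mathrm{Rad}\asymp\mathrm{Err}\asymp B(G),$$
with constants depending only on $K$ and $\delta$. No identified quantity then approximates the natural effects better than $\psi$ by more than a constant factor.

**Multi-index outcomes.** Suppose that $h$ depends on $d$ linear combinations of the mediators, and that $|\partial_sh|\le b$. Then $G/b$ lies in a section of $[-1,1]^p$ of dimension at most $d$. For $0<t\le1$, this section has a $t$-net in the maximum norm with at most $(3/t)^d$ points. Since $|bV_s(x)-G_sx|\le\kappa_s$, rounding $G/b$ to the net gives
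$$\mathcal C\le\frac{\kappa}{pb}+t+\Big\{\frac{d\log(3/t)}p\Big\}^{1/2}.\tag{2}$$
Thus $d=o(p)$ and $\kappa=o(pb)$ suffice. This includes logistic regression with coefficients of order $p^{-1/2}$, where interactions on the risk scale are collectively far from negligible.

### 3.2 Arbitrarily dependent mediators

Without (W), an unmeasured factor affected by treatment may distort a positive fraction of the effects. The complexity still determines how much cross-world information is missing.

For $T\subseteq\{1,\ldots,p\}$, suppose that the joint law of $(M_0,M_{T,1})$ were revealed. Let $\mathrm{Rad}_T$ be the radius of the identified set that remains, maximized over the laws that could be revealed. In particular, $\mathrm{Rad}_\varnothing=\mathrm{Rad}$.

**Theorem 3.** *(a) For any $P_1$ and integers $N,\ell\ge1$, there is a set $T$ with $|T|\le N\ell$ such that, for every $P_0$, $h$, and sketch $\hat V$,*
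$$\frac{\mathrm{Rad}_T}{pb}\le2\Delta(\hat V)+\frac1N+\Big\{\frac{\log N}N+\frac{I(V;\hat V)}\ell\Big\}^{1/2}.$$
*(b) Under (P), every $T$ satisfies*
$$\frac{\mathrm{Rad}_T}{pb}+\frac{|T|}p\ge\delta\Big(\frac{\mathcal C}{12}\Big)^4.$$
*Hence, under (P) with fixed $\delta$, there are sets with $|T|=o(p)$ and $\mathrm{Rad}_T=o(pb)$ if and only if $\mathcal C\to0$.*

When $d$ is fixed and $\kappa=o(pb)$, the sketch used in (2) has bounded information. The size of $T$ needed for a given accuracy then stays bounded as $p$ grows.

We next give a bound involving only covariance matrices. Let $S$ be any set outside which treatment has no effect, meaning that $M_{s1}=M_{s0}$ almost surely for $s\notin S$. The choice $S=\{1,\ldots,p\}$ is always valid, and computing $\psi$ does not require knowing $S$. Put
$$\Sigma=\mathrm{Cov}(M_0)+\mathrm{Cov}(M_1),\qquad \Omega=\Sigma_{SS}-\Sigma_{SS^c}\Sigma_{S^cS^c}^{+}\Sigma_{S^cS},\qquad\Gamma=\mathrm{Cov}(G_S).$$
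Here $+$ denotes the Moore–Penrose inverse, and $\Omega=\Sigma$ when $S^c$ is empty. Eigenvalues $\lambda_k$ are in decreasing order.

**Theorem 4.** *For arbitrary mediator laws and twice continuously differentiable $h$,*
$$\|\theta-\psi\|_1\le\sum_k\{2\lambda_k(\Omega)\lambda_k(\Gamma)\}^{1/2}+\frac32\sum_{s\in S}\kappa_s.$$

For a $d$-index outcome, the first term is at most $b\{2\lambda_1(\Omega)\,d\,|S|\}^{1/2}$.

Strong common factors are harmless if they also load on unaffected mediators. Suppose that $\Sigma=\Lambda\Lambda^\top+\Psi$, with $\Psi\succeq0$ and $\Lambda_S^\top\Lambda_S\preceq g\,\Lambda_{S^c}^\top\Lambda_{S^c}$. The matrix $H=\Lambda_S\Lambda_{S^c}^+$ satisfies $H\Lambda_{S^c}=\Lambda_S$ and $\|H\|^2\le g$. By minimality of the Schur complement,
$$\Omega\preceq[I,-H]\,\Psi\,[I,-H]^\top,\qquad\text{so}\qquad\lambda_1(\Omega)\le(1+g)\lambda_1(\Psi),$$
however large the loadings are.

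**Sharpness.** Let the mediators be independent Bernoulli variables with probability $1/2$ under control and $3/4$ under treatment. Divide them into $d$ blocks of size $k=p/d\ge2$, and let
$$h(m)=\sum_sm_s+k^{-1/2}\sum_{\substack{s<t\\ \text{in the same block}}}(2m_s-1)(2m_t-1).$$
On $\{0,1\}^p$, this function depends only on the $d$ block totals, and $\|\psi\|_1=p/4$. Appendix D shows that
$$\tfrac12(dp)^{1/2}\le\mathrm{Rad}\le\mathrm{Err}\le4(dp)^{1/2}.\tag{3}$$
The relative error has exact order $(d/p)^{1/2}$. In particular, $p/2$ separate pairwise interactions prevent collective identification.

### 3.3 Generalized linear outcome models

Let $h(m)=\mu(\beta_0+\beta^\top m)$, where $\beta\ne0$, $0\le\mu'\le c_1$, and $|\mu''|\le c_2$. For logistic regression, one may take $c_1=1/4$ and $c_2=1/10$. Define
$$w=\mu'(\beta_0+\beta^\top M_0),\qquad\alpha_s=E(M_{s1}-M_{s0}),\qquad r_a=\sum_{s,t}\frac{|\beta_s\beta_t|}{\|\beta\|_1^2}\,|\mathrm{Cov}(M_{sa},M_{ta})|.$$
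Write $\gamma(X)=E|X-X'|$, where $X'$ is an independent copy of $X$. Then $\gamma(w)$ measures the non-linearity of the model over the control population. The scale corresponding to $pb$ is now $\|\beta\|_1$.

**Theorem 5.** *The following hold for arbitrary mediator laws.*

*(a) The identified range of each $\theta_s$ has length at least $|\beta_s|\,\gamma(w)\mathrm{Var}(M_{s1})-c_2\beta_s^2$.*

*(b) The joint identified set satisfies*
$$\frac{\gamma(w)\,r_1}2-\frac{c_2\|\beta\|_\infty}2\le\frac{\mathrm{Rad}}{\|\beta\|_1}\le c_1\Big(\frac{r_1}2\Big)^{1/2}+\frac{c_2\|\beta\|_\infty}2.$$
*Thus, for a fixed link with $\|\beta\|_\infty\to0$ and $\gamma(w)$ bounded away from zero, $\mathrm{Rad}=o(\|\beta\|_1)$ if and only if $r_1\to0$.*

*(c) We have $|\psi_s-E(w)\alpha_s\beta_s|\le c_2\beta_s^2$. In every compatible model, for every $t>0$,*
$$\#\Big\{s:|\theta_s-\psi_s|>t|\beta_s|+\tfrac32c_2\beta_s^2\Big\}\le\frac{2\lambda_1(\Omega)\mathrm{Var}(w)}{t^2}.\tag{4}$$

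#### Remarks

Part (a) shows that each effect can remain ambiguous at its own scale, however large $p$ is. Part (c) shows that only boundedly many can realize this ambiguity together when $\lambda_1(\Omega)$ is bounded. For logistic regression, the bound in (4) is at most $\lambda_1(\Omega)/(32t^2)$.

This limits the failure identified by Miles (2023). Among mediators that transmit no effect in any individual, at most the number in (4) have $|\psi_s|>t|\beta_s|+\frac32c_2\beta_s^2$. The same bound applies to the number of sign errors in any list of mediators whose interventional effects exceed this threshold.

The argument also covers a decomposition with no remainder term. Switch the mediators from $M_0$ to $M_1$ in a uniformly random order, and let $\phi_s$ be the expected change in $h$ when mediator $s$ is switched. These Shapley values sum exactly to the joint natural indirect effect. Appendix E shows that there is a single $w_*\in[0,c_1]$ with
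$$\#\Big\{s:|\phi_s-w_*\alpha_s\beta_s|>t|\beta_s|+\tfrac12c_2\beta_s^2\Big\}\le\frac{c_1^2\lambda_1(\Omega)}{2t^2}.\tag{5}$$
The factor $w_*$ may depend on the unknown coupling. Up to this factor and the stated errors, the decomposition is given by products of coefficients.

### 3.4 Observational studies

Suppose that the assumptions of Section 2.2 hold conditionally on baseline covariates $L$, with both treatments possible at each level. All results then apply to the stratum-specific effects $\theta(L)$ and $\psi(L)$. The upper bounds on their distance pass to population averages, because
$$\|E\theta(L)-E\psi(L)\|_1\le E\|\theta(L)-\psi(L)\|_1.$$
Only the dependence among mediators that remains after conditioning on $L$ matters.

## 4. Illustration with 1220 mediators

We take $p=1220$, the number of genes analyzed by Loh et al. (2022), in a model simple enough for direct calculation. The mediators are independent Bernoulli variables in each arm, with probability $0.5$ under control and $0.7$ under treatment. The outcome is a count with mean $h(m)\propto1.05^{\sum_sm_s}$. All interventional effects are equal and positive.

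Let $N_s=\sum_{t\ne s}M_{t0}$ and $u_s=1.05^{N_s}/E(1.05^{N_s})$. Then $\theta_s$ is a positive multiple of
$$E(u_sM_{s1})-0.5=0.2+\mathrm{Cov}(u_s,M_{s1}).$$

**Any given natural effect can be negative.** The normal approximation to $\Pr(N_s\le620)$ is $0.726$, with Berry–Esseen error below $0.02$. We may therefore choose a coupling in which $\{M_{s1}=1\}\subseteq\{N_s\le620\}$. After weighting by $u_s$, the variable $N_s$ is Binomial$(1219,21/41)$, whose median is at least $624$. Hence $E(u_sM_{s1})<0.5$ and $\theta_s<0$.

**At least 1214 natural effects are positive in every compatible model.** Let $u=h(M_0)/Eh(M_0)$. Then $u=u_s(1\pm1/41)$, according to the value of $M_{s0}$. It follows that $|\mathrm{Cov}(u-u_s,M_{s1})|\le1/82$ and
$$\mathrm{Var}(u)=(1+41^{-2})^{1220}-1<1.07.$$
If $\theta_s\le0$, then $\mathrm{Cov}(u,M_{s1})<-0.187$. Bessel's inequality gives
$$\sum_s\mathrm{Cov}(u,M_{s1})^2\le0.21\times1.07<7\times0.187^2,$$
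so this happens for at most six mediators.

At this observed distribution, no valid test of $\theta_s\le0$ has power above its level, for any $s$ and any sample size. Yet declaring all 1220 effects positive has a false discovery proportion below $0.5\%$.

## 5. Comparison

Loh et al. (2022) draw every mediator independently from its marginal law. On the difference scale and without covariates, their effect $\psi_s^{\mathrm L}$ equals $\psi_s$ computed with $P_0$ replaced by the product of its marginals. Under the model of Section 3.3, Theorem 5(c) therefore gives
$$|\psi_s^{\mathrm L}-\tilde w\,\alpha_s\beta_s|\le c_2\beta_s^2,\qquad\tilde w=E\,\mu'\Big(\beta_0+\sum_t\beta_t\tilde M_{t0}\Big).$$
Up to second-order terms, their effects equal $\psi$ multiplied by the common factor $\tilde w/E(w)$. Inequality (4) thus supports their path interpretation for the signs and relative sizes of almost all sufficiently large effects.

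The common factor need not equal one when mediators are correlated. It is removed by one change to their Monte Carlo procedure: draw the mediators other than $M_s$ together from a single control individual. This targets $\psi$ and still needs no mediator model.

## 6. Conclusion

We have characterized when the natural indirect effects of many mediators can be recovered without knowing their causal structure. For weakly dependent mediators, the deciding quantity is the information in an individual's response profile, and interventional effects succeed whenever any method can.

The results have four limits. First, they do not say which mediators are exceptional, and so do not identify the effect of one prespecified mediator. Second, they are informative when treatment shifts many relevant mediators appreciably, so that $\|\psi\|_1$ exceeds the error bounds. Third, the lower bounds use hidden common causes of the mediators, and excluding such causes may permit identification for more complex outcomes. Finally, the bounds concern identification, so the sampling error in estimating $\psi$ must be added to them.

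## Appendix: Proofs

Throughout, a coupling of functions of two random vectors is extended to the vectors themselves by sampling from their conditional laws.

### A. Three lemmas

The first lemma turns a coupling with random signs into a family of compatible causal models.

**Lemma 1.** *Suppose that the conditional law of $M_{s1}$ given $M_{-s,1}$ dominates both $q\nu_s^+$ and $q\nu_s^-$, for fixed probability measures $\nu_s^\pm$. Put*
$$X_s=\int h(x,M_{-s,0})\,(\nu_s^+-\nu_s^-)(dx).$$
*For every $T$ and every coupling of $M_0$ with a uniform sign vector $\varepsilon$,*
$$\mathrm{Rad}_T\ge q\sum_{s\notin T}|E(\varepsilon_sX_s)|.$$

*Proof.* By changing the signs of coordinates of $\varepsilon$, assume that $E(\varepsilon_sX_s)\ge0$. Order the mediators with $T$ first. Let $Q_s(\cdot\mid m_{<s})$ be the successive conditional laws of $P_1$. By averaging, they also dominate $q\nu_s^\pm$.

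Fix $\tau\in\{-1,1\}^p$. Generate $M_1$ sequentially, using fresh randomness at each step. For $s\in T$, draw from $Q_s$. For $s\notin T$, draw from the probability measure
$$Q_s(\cdot\mid M_{<s,1})+q\tau_s\varepsilon_s(\nu_s^+-\nu_s^-).$$
The past $M_{<s,1}$ is a function of $\varepsilon_{<s}$ and fresh randomness, so it is independent of $\varepsilon_s$. The perturbation therefore has conditional mean zero, and $M_1\sim P_1$. Moreover, $M_{T,1}$ is independent of $M_0$ for every $\tau$, so all these couplings reveal the same law.

For $s\notin T$, the resulting effect is
$$\theta_s^\tau=E\int h(x,M_{-s,0})\,Q_s(dx\mid M_{<s,1})-Eh(M_0)+q\tau_sE(\varepsilon_sX_s).$$
The first two terms depend on $\tau$ only through $\tau_{<s}$. For any fixed $\zeta$, averaging over uniform $\tau$ gives
$$\max_\tau\|\theta^\tau-\zeta\|_1\ge E_\tau\sum_{s\notin T}\tau_s(\theta_s^\tau-\zeta_s)=q\sum_{s\notin T}E(\varepsilon_sX_s).\qquad\square$$

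The second lemma constructs a sketch when $B$ is small. It is a discrete form of the relation between information and filtering error (Duncan, 1970), used in the spirit of Eldan (2018).

**Lemma 2.** *Let $X\in[-1,1]^p$ be a function of $V$. There are a finite-valued $Z$ and a function $\hat X$ of $Z$ such that $I(V;Z)\le B(X)$ and $E\|X-\hat X\|_2^2\le3B(X)$.*

*Proof.* Given $V$, draw independent signs $Z_s$ with means $X_s/2$. Put $\hat X_s=E(X_s\mid Z_{<s})$, so that $E(Z_s\mid Z_{<s})=\hat X_s/2$.

Using fresh randomness, draw signs $\varepsilon_s$ with conditional means $\frac23(Z_s-\hat X_s/2)\in[-1,1]$. Then $E(\varepsilon_s\mid Z_{<s},\varepsilon_{<s})=0$, so $\varepsilon$ is uniform. Consequently,
$$B(X)\ge\sum_sE(\varepsilon_sX_s)=\frac13\sum_sE\{(X_s-\hat X_s)X_s\}=\frac13E\|X-\hat X\|_2^2.$$

The relative entropy between signs with means $u$ and $v$ is at most their $\chi^2$ divergence, $(u-v)^2/(1-v^2)$. The chain rule therefore gives
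$$I(V;Z)\le\sum_sE\frac{(X_s-\hat X_s)^2/4}{1-\hat X_s^2/4}\le\frac13E\|X-\hat X\|_2^2\le B(X).\qquad\square$$

The third lemma adapts the pinning argument of Montanari (2008) and Raghavendra and Tan (2012).

**Lemma 3.** *Let each of $Z_1,\ldots,Z_p$ take at most $N$ values, and let $\ell\ge1$ be an integer. There is a set $T$ with $|T|\le N\ell$ such that, for every $R$ jointly distributed with $Z$,*
$$\frac1p\sum_sI(Z_s;R\mid Z_T)\le\frac{\log N}N+\frac{I(Z;R)}\ell.$$

*Proof.* Draw independent uniform indices $i_1,i_2,\ldots$. Let $a_k$ be the conditional entropy $H(Z_{i_{k+1}}\mid Z_{i_1},\ldots,Z_{i_k})$, averaged over the indices. This sequence is non-increasing and lies in $[0,\log N]$. Hence some $k\in\{0,\ell,\ldots,(N-1)\ell\}$ satisfies $a_k-a_{k+\ell}\le(\log N)/N$.

Let $J$ consist of $\ell$ further independent uniform indices, and define
$$t(T)=\frac\ell p\sum_sH(Z_s\mid Z_T)-E_JH(Z_J\mid Z_T).$$
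By the chain rule,
$$E\,t(\{i_1,\ldots,i_k\})=\sum_{j=0}^{\ell-1}(a_k-a_{k+j})\le\frac{\ell\log N}N.$$
Fix a realization $T$ for which $t(T)$ satisfies this bound.

Subadditivity gives $E_JH(Z_J\mid Z_T,R)\le(\ell/p)\sum_sH(Z_s\mid Z_T,R)$. Therefore
$$\frac\ell p\sum_sI(Z_s;R\mid Z_T)\le t(T)+E_JI(Z_J;R\mid Z_T)\le\frac{\ell\log N}N+I(Z;R).\qquad\square$$

### B. Proofs of Theorems 1 and 3

Given a coupling and a sketch, generate $\hat V$ conditionally independently of $(M_0,M_1)$ given $V$. Then $I(M_a;\hat V)\le I(V;\hat V)$.

**Upper bound in Theorem 1.** Put $e_{sa}=EV_s(M_{sa})-EV_s(\tilde M_{sa})$. Then $\theta_s-\psi_s=b(e_{s1}-e_{s0})$.

Fix $a$, and let $\tau_s$ be the sign of $e_{sa}$. For deterministic $v\in\prod_s\mathcal L_s$, define
$$F(v,m)=\sum_s\tau_s\{v_s(m_s)-Ev_s(\tilde M_{sa})\}.$$
By (W), $\log\int e^{uF(v,m)}P_a(dm)\le u^2K^2p/2$ for every $v$ and $u>0$. As in Russo and Zou (2016) and Xu and Raginsky (2017), the Donsker–Varadhan inequality gives
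$$u\,EF(\hat V,M_a)\le I(M_a;\hat V)+u^2K^2p/2.$$
Optimizing over $u$ and replacing $\hat V$ by $V$ yields
$$\sum_s|e_{sa}|\le2p\Delta(\hat V)+K\{2pI(V;\hat V)\}^{1/2}.$$
Sum over $a$ and take the infimum over sketches. Since $K\ge1$, this gives $\mathrm{Err}\le4Kpb\,\mathcal C$.

**Theorem 3(b) and the lower bound in Theorem 1.** Assume $\mathcal C>0$, and put $\rho=\mathrm{Rad}_T/(pb)+|T|/p$. Divide $[0,1]$ into $N$ intervals of length $1/N$, indexed by $j=0,\ldots,N-1$, all half-open except the last.

Every interval that meets $\mathcal M_s$ has uniform mass at least $1/(2N)$. For a grid, this follows because the interval contains at least $\max(1,\lfloor J_s/N\rfloor)\ge(J_s+1)/(2N)$ points. Let $\nu_{sj}$ be the uniform law on the intersection of interval $j$ with $\mathcal M_s$. If the intersection is empty, set $\nu_{sj}=\nu_{s0}$. Define
$$X_{sj}=\int V_s\,d(\nu_{sj}-\nu_{s0})\in[-1,1].$$

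Apply Lemma 1 with $q=\delta/(2N)$, and bound the contribution of each $s\in T$ by one. For every $j$, this gives
$$B(X_{\cdot j})\le\frac{2N}{\delta}\frac{\mathrm{Rad}_T}b+|T|\le p\eta,\qquad\text{where }\eta=\frac{2N\rho}\delta.$$
Apply Lemma 2 to each $X_{\cdot j}$, independently given $V$, and collect the outputs in $Z$. Conditional independence implies $I(V;Z)\le Np\eta$. We also have $\sum_{s,j}E(X_{sj}-\hat X_{sj})^2\le3Np\eta$.

Let $\bar V_s$ be the step function equal to $\hat X_{sj}$ on interval $j$. On that interval, $|V_s(x)-X_{sj}|\le2/N$. Bounding a maximum over $j$ by the Euclidean norm, and using Jensen's inequality, gives
$$\frac1p\sum_sE\|V_s-\bar V_s\|_\infty\le\frac2N+(3N\eta)^{1/2}.$$
Let $\hat V_s$ be a nearest point of $\mathcal L_s$ to $\bar V_s$. This is a function of $Z$, and its error is at most twice as large. Hence
$$\mathcal C\le\frac4N+(2\sqrt3+1)(N\eta)^{1/2}\le\frac4N+7N(\rho/\delta)^{1/2}.$$
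Choose $N=\lceil8/\mathcal C\rceil\le9/\mathcal C$. Then $(\rho/\delta)^{1/2}\ge\mathcal C^2/126\ge(\mathcal C/12)^2$. Taking $T=\varnothing$ gives the lower bound in Theorem 1.

**Theorem 3(a).** Round $M_{s1}$ to a fixed point of $\mathcal M_s$ in its interval, obtaining $Z_s$. Choose $T$ by Lemma 3. Draw $Z_s'$ from the law of $Z_s$ given $Z_T$, conditionally independently of everything else. Then
$$\zeta_s=b\,E\{V_s(Z_s')-V_s(M_{s0})\}$$
depends on the coupling only through the law of $(M_0,M_{T,1})$.

Each $\hat V_s$ has oscillation at most one. Pinsker's inequality conditional on $(\hat V,Z_T)$, followed by Jensen's inequality, gives
$$\frac{|\theta_s-\zeta_s|}b\le\frac1N+2E\|V_s-\hat V_s\|_\infty+\{I(Z_s;\hat V\mid Z_T)/2\}^{1/2}.$$
Average over $s$ and apply Jensen's inequality and Lemma 3, using $I(Z;\hat V)\le I(V;\hat V)$. This proves (a).

If $\mathcal C\to0$, put $\eta=\mathcal C+1/p$ and choose a sketch with $\Delta\le\eta$ and $I\le\eta^2p$. With $N=\lceil\eta^{-1/2}\rceil$ and $\ell=\lceil\eta p\rceil$, part (a) gives $|T|=o(p)$ and $\mathrm{Rad}_T=o(pb)$. The converse follows from (b). $\square$

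### C. Proof of Theorem 2

Let $D=M_1-M_0$ and $\alpha=ED$. Taylor expansion about $M_0$ in coordinate $s$ gives
$$|\theta_s-E(G_sD_s)|\le\kappa_s/2,\qquad|\psi_s-\alpha_sEG_s|\le\kappa_s.\tag{6}$$
Therefore
$$|\theta_s-\psi_s|\le|\mathrm{Cov}(G_s,D_s)|+\tfrac32\kappa_s.\tag{7}$$

**Lower bound.** Let $\nu_s^+$ and $\nu_s^-$ be uniform on $\mathcal M_s\cap[\frac12,1]$ and $\mathcal M_s\cap[0,\frac12]$. Each set has uniform mass at least $1/2$, and the two means differ by some $d_s\ge1/2$. Lemma 1 applies with $q=\delta/2$, and Taylor expansion gives $|X_s-d_sG_s|\le\kappa_s$. Hence
$$\mathrm{Rad}\ge\frac\delta2\Big\{\frac{B(G)}2-\kappa\Big\}.$$
The claim follows because $\delta\le1$.

**Upper bound.** Define $B_{\mathrm G}$ like $B$, with a standard Gaussian vector in place of $\varepsilon$. We use two known results, with universal constants $C_1$ and $C_2$.

- Every finitely supported $X$ can be written as $X'+X''$, with both terms functions of $X$, so that $E\|X'\|_1+B_{\mathrm G}(X'')\le C_1B(X)$. This is part of Theorem 2.1 of Liu and Zadik (2026), which extends Bednorz and Latała (2014).
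- If $\log Ee^{u^\top\xi}\le K^2\|u\|_2^2/2$ for all $u$, then $\xi$ is dominated in convex order by $C_2KZ$, where $Z$ is standard Gaussian (van Handel, 2025). By Strassen's theorem, there is a coupling with $\xi=C_2K\,E(Z\mid\xi)$.

Fix $a$. Put $\xi_s=\tau_s(M_{sa}-EM_{sa})$, where $\tau_s$ is the sign of $\mathrm{Cov}(G_s,M_{sa})$. Then $\|\xi\|_\infty\le1$, and (W) gives the hypothesis of the second result. Generate $Z$ conditionally independently of $M_0$ given $\xi$.

If $G$ is finitely supported, decompose it by the first result to obtain
$$\sum_s|\mathrm{Cov}(G_s,M_{sa})|=E(\xi^\top G)\le E\|G'\|_1+C_2K\,E(Z^\top G'')\le C_1\max(1,C_2)\,K\,B(G).$$
For general $G$, round to a finite grid with $\ell_1$ error at most $t$. Both $E(\xi^\top G)$ and $B(G)$ change by at most $t$, so the bound persists as $t\to0$. Summing over $a$ and using (7) completes the proof. $\square$

### D. Proofs of Theorem 4 and (3)

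For $s\notin S$, both $\theta_s$ and $\psi_s$ vanish. Put
$$R_a=M_{S,a}-\Sigma_{SS^c}\Sigma_{S^cS^c}^+M_{S^c,a}.$$
Since $D_{S^c}=0$, we have $D_S=R_1-R_0$. Thus
$$\mathrm{Cov}(D_S)\preceq2\{\mathrm{Cov}(R_0)+\mathrm{Cov}(R_1)\}=2\Omega.\tag{8}$$

The cross-covariance matrix factors as
$$\mathrm{Cov}(D_S,G_S)=\mathrm{Cov}(D_S)^{1/2}\,U\,\Gamma^{1/2},\qquad\|U\|\le1.$$
The sum of its absolute diagonal entries is at most its nuclear norm. By the singular value inequality $\sum_k\sigma_k(AB)\le\sum_k\sigma_k(A)\sigma_k(B)$ and (8), that norm is at most $\sum_k\{2\lambda_k(\Omega)\lambda_k(\Gamma)\}^{1/2}$. Theorem 4 now follows from (7).

For (3), let $\xi=2M_0-1$. Then
$$G_s=1+2k^{-1/2}\sum_t\xi_t,$$
where $t$ ranges over the other members of the block containing $s$. Shifting $\xi$ cyclically within each block gives a uniform sign vector $\varepsilon$ with $E(\varepsilon_sG_s)=2k^{-1/2}$. Lemma 1, with point masses at 1 and 0 and $q=1/4$, gives $\mathrm{Rad}\ge p/(2\sqrt k)=\frac12(dp)^{1/2}$.

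For the upper bound, take $S=\{1,\ldots,p\}$. Then $\kappa=0$, $2\Sigma\preceq I$, and $\mathrm{tr}\,\Gamma^{1/2}=4d(k-1)/\sqrt k\le4(dp)^{1/2}$. Apply Theorem 4. $\square$

### E. Proofs of Theorem 5 and (5)

Here $G_s=\beta_sw$ and $\kappa_s\le c_2\beta_s^2$. We use two facts about bounded scalar variables $X$ and $W$.

First, if $W$ lies in an interval of length $c$, then
$$|\mathrm{Cov}(X,W)|=\tfrac12|E(X-X')(W-W')|\le c\,\gamma(X)/2,\tag{9}$$
where $(X',W')$ is an independent copy of $(X,W)$.

Second, the comonotone coupling has covariance at least $\gamma(X)\gamma(W)/4$, and the countermonotone coupling has covariance at most $-\gamma(X)\gamma(W)/4$. To see this, note that for $u,v\in[0,1]$ both $\min(u,v)-uv$ and $uv-\max(u+v-1,0)$ are at least $u(1-u)v(1-v)$. Apply Hoeffding's covariance identity, together with $\int F(1-F)=\gamma/2$ for a distribution function $F$.

**(a)** Apply the second fact to $M_{s1}$ and $w$. Then use (6) and the bound $\gamma(M_{s1})\ge2\mathrm{Var}(M_{s1})$, which follows from (9).

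**(b)** For a sign vector $\tau$, put
$$X_\tau=\sum_s\tau_s\beta_sM_{s1}/\|\beta\|_1.$$
Define the identified quantity $\zeta_s=\beta_s\{E(w)E(M_{s1})-E(wM_{s0})\}$. By (6),
$$\Big|\frac{\tau^\top(\theta-\zeta)}{\|\beta\|_1}-\mathrm{Cov}(X_\tau,w)\Big|\le\frac{c_2\|\beta\|_\infty}2.\tag{10}$$
Since $\gamma(X_\tau)^2\le2\mathrm{Var}(X_\tau)\le2r_1$, inequalities (9) and (10) give the upper bound.

For the lower bound, the definition of $r_1$ provides an index $t$ with
$$\sum_s|\beta_s\mathrm{Cov}(M_{s1},M_{t1})|\ge r_1\|\beta\|_1.$$
Choose $\tau$ so that $\mathrm{Cov}(X_\tau,M_{t1})\ge r_1$. By (9), $\gamma(X_\tau)\ge2r_1$. The two monotone couplings of $X_\tau$ and $w$ then give, by (10), two points of $\Theta$ whose $\ell_1$ distance is at least
$$\|\beta\|_1\{\gamma(w)r_1-c_2\|\beta\|_\infty\}.$$
The radius is at least half this distance.

**(c)** The first claim is (6). Let $v=\mathrm{Cov}(D,w)$, which vanishes outside $S$. By the Cauchy–Schwarz inequality and (8),
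$$\|v\|_2^2=\mathrm{Cov}(v^\top D,w)\le\{2\lambda_1(\Omega)\mathrm{Var}(w)\}^{1/2}\|v\|_2.\tag{11}$$
By (7), every index counted in (4) has $|v_s|>t$. This proves (4).

**Proof of (5).** Draw $U$ uniformly on $[0,1]$. Given $U$, form $M^*$ by taking each coordinate independently from $M_1$ with probability $U$, and otherwise from $M_0$. The set of switched coordinates other than $s$ has the same law as the set of predecessors of $s$ in a random order. Hence
$$\phi_s=E\{h(M_{s1},M^*_{-s})-h(M_{s0},M^*_{-s})\}.$$

Put $W=\mu'(\beta_0+\beta^\top M^*)$ and $w_*=EW$. One of the two arguments of $h$ above equals $M^*$, so Taylor expansion gives
$$|\phi_s-w_*\alpha_s\beta_s|\le|\beta_s\mathrm{Cov}(D_s,W)|+c_2\beta_s^2/2.$$
Apply (11) with $W$ in place of $w$, and use $\mathrm{Var}(W)\le c_1^2/4$. $\square$
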